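\documentclass[final]{siamltex}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\O{\mathcal{O}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\d{\,\mathrm{d}}

\title{A short proof of dimensionality reduction for particle systems and kinetic equations in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Fornasier, Ha\v{s}kovec, and Vyb\'{i}ral that the evolution of agents interacting through their mutual distances commutes, up to a small error, with a Johnson-Lindenstrauss embedding. Its discrete, continuous, and kinetic forms all follow from one elementary inequality. The error depends only on the \emph{time integral} of the distortion along the exact trajectory, so that Jensen's inequality can take the place of the Johnson-Lindenstrauss Lemma for curves. The kinetic form is obtained without the error estimate for particles, and with a better constant. For the standard swarming models we show that quantization of the initial measure can be omitted as well.
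\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{A SHORT PROOF OF DIMENSIONALITY REDUCTION}{A SHORT PROOF OF DIMENSIONALITY REDUCTION}

\section{Introduction}

Many computations with high-dimensional data use nothing but the distances between the data points. By the Johnson-Lindenstrauss Lemma \cite{DG,JL}, a random matrix $M\in\R^{k\times d}$ with $k=\O(\eps^{-2}\log N)$ rows preserves the distances between $N$ given points up to a factor $1\pm\eps$, and such computations can then be moved to $\R^k$. Fornasier, Ha\v{s}kovec, and Vyb\'{i}ral \cite{FHV} extended this principle to points in motion. They compared the two systems
\begin{align}
\dot x_i&=F_i(x):=f_i(\D x)+\sum_{j=1}^N f_{ij}(\D x)x_j, & x_i(0)&=x_i^0,\label{high}\\
\dot y_i&=G_i(y):=Mf_i(\D y)+\sum_{j=1}^N f_{ij}(\D y)y_j, & y_i(0)&=Mx_i^0,\label{low}
\end{align}
in which
\begin{itemize}
\item $x=(x_1,\dots,x_N)\in\R^{d\times N}$ and $y=(y_1,\dots,y_N)\in\R^{k\times N}$ are the states of $N$ agents,
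\item $\D z=(|z_i-z_j|)_{i,j=1}^N$ is the \emph{adjacency matrix} of Euclidean distances, in either dimension,
\item $f_i:\R^{N\times N}\to\R^d$ and $f_{ij}:\R^{N\times N}\to\R$ are given.
\end{itemize}
Their main result is that $y$ stays within $\O(\eps)$ of $Mx$ on bounded time intervals. It comes in three forms: for the Euler scheme \cite[Theorem 2.2]{FHV}, for the differential equations \cite[Theorem 3.1]{FHV}, and for the associated kinetic equations \cite[Theorem 4.1]{FHV}.

In continuous time their argument runs as follows. A Gronwall estimate gives the result if $M$ nearly preserves every distance $|x_i(t)-x_j(t)|$ at \emph{every} time. To show that a random matrix does so, they prove a perturbation lemma and, by sampling in time, a Johnson-Lindenstrauss Lemma for curves \cite[Lemma 3.2, Theorem 3.3]{FHV}. This uses a bound on $\|M\|$ and the condition
\begin{equation}\label{gamma}
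|\dot x_i-\dot x_j|\le\gamma|x_i-x_j|,
\end{equation}
which has to be examined model by model. The kinetic theorem is then built on the theorem for particles. Bongini, Fornasier, Junge, and Scharf \cite[Section 2]{BFJS} observed that \eqref{gamma} fails when two Cucker-Smale agents meet. They refined the estimate for that model by means of a weak Johnson-Lindenstrauss Lemma for Lipschitz curves, again proved by sampling and perturbation, with separate cases for short and long vectors. More general embedding theorems for manifolds, based on nets or chaining, are given in \cite{BW,Dirksen}.

In this paper we prove all three forms of the result, under the original hypotheses and with the same or better constants. The proof is shorter for the following reasons.

First, \emph{no curve has to be embedded}. The error is bounded by the time integral of the distortion along $x(t)$. This trajectory does not depend on $M$, so the integral can be estimated from the distribution of $|Mz|$ for a single vector $z$. The sampling, the perturbation lemma, and condition \eqref{gamma} all drop out, and $k=\O(\eps^{-2}\log N)$ rows suffice whatever the dimension and the speed of the agents. In \cite{BFJS,FHV} both of these quantities enter the logarithm.

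Second, \emph{the kinetic theorem does not need the theorem for particles}. Stability of the projected equation is among its hypotheses, and it is enough to add up the local errors made by $Mx$. This also takes $\|M\|$ out of the exponent.

Third, the only computation involving $f_i$ and $f_{ij}$ is done once, in Lemma \ref{basic}. The splitting used there is that of \cite{FHV}, and we claim no novelty for it.

The tools are classical. Estimating an approximate solution by its defect, and transporting local errors by the exact flow, are standard in numerical analysis \cite{HNW}; see \cite[Chapter 2]{Bressan} for Lipschitz semigroups. That average distortion is cheaper than worst-case distortion is known for static point clouds \cite{BFN}; see also \cite{Casey}. In Section \ref{sec:models}, which is not needed for the three main estimates, we combine averaging with Dobrushin's coupling of characteristics \cite{Dobrushin}.

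\subsection{Standing assumptions}

We write $|\cdot|$ for the Euclidean norm and $\|M\|$ for the corresponding operator norm. For a configuration $z=(z_1,\dots,z_N)$ and a matrix $a\in\R^{N\times N}$ we put
$$
\|z\|:=\max_i|z_i|,\qquad \|a\|_\infty:=\max_{i,j}|a_{ij}|.
$$
As in \cite{FHV}, we assume that for all $i$ and all $a,b\in\R^{N\times N}$,
\begin{align}
|f_i(a)-f_i(b)|&\le L\|a-b\|_\infty,\label{f1}\\
\sum_{j=1}^N|f_{ij}(a)|&\le L',\label{f2}\\
\sum_{j=1}^N|f_{ij}(a)-f_{ij}(b)|&\le L''\|a-b\|_\infty.\label{f3}
\end{align}
The fields $F=(F_i)$ and $G=(G_i)$ are then locally Lipschitz and grow at most linearly. Hence \eqref{high} and \eqref{low} have unique global solutions.

\section{Dimensionality reduction of the Euler scheme}

\subsection{Distortion and a basic inequality}

We measure the distortion of a vector $z\in\R^d$ and of a configuration $x\in\R^{d\times N}$ by
$$
\delta(z):=\bigl|\,|Mz|-|z|\,\bigr|,\qquad
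\Delta(x):=\max_{i,j}\delta(x_i-x_j)=\|\D Mx-\D x\|_\infty.
$$

\begin{lemma}\label{basic}
Let $x\in\R^{d\times N}$, $y\in\R^{k\times N}$, $a=\D x$, and $b=\D y$. Let $\varrho\ge\min(\|y\|,\|Mx\|)$, and let $\lambda\ge0$ satisfy $|M(f_i(b)-f_i(a))|\le\lambda|f_i(b)-f_i(a)|$ for all $i$, as $\lambda=\|M\|$ always does. Then, with $K:=\lambda L+\varrho L''$,
\begin{equation}\label{eq:basic}
\|G(y)-MF(x)\|\le(L'+2K)\|y-Mx\|+K\Delta(x).
\end{equation}
\end{lemma}

\begin{proof}
Since $M$ is linear, $G_i(y)-MF_i(x)$ equals
$$
M\bigl(f_i(b)-f_i(a)\bigr)+\sum_j\bigl(f_{ij}(b)-f_{ij}(a)\bigr)y_j+\sum_jf_{ij}(a)(y_j-Mx_j).
$$
This expression is unchanged if we replace $y_j$ by $Mx_j$ in the first sum and $f_{ij}(a)$ by $f_{ij}(b)$ in the second. Applying \eqref{f1}--\eqref{f3} to the better of the two versions gives
\begin{equation}\label{eq:half}
\|G(y)-MF(x)\|\le K\|b-a\|_\infty+L'\|y-Mx\|.
\end{equation}
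By the triangle inequality, $\|b-a\|_\infty\le2\|y-Mx\|+\Delta(x)$.
\end{proof}

\subsection{Uniform estimate in discrete time}

The Euler schemes with step $h>0$ are
$$
x^{n+1}=x^n+hF(x^n),\qquad y^{n+1}=y^n+hG(y^n),\qquad y^0=Mx^0.
$$
The following is \cite[Theorem 2.2]{FHV}.

\begin{theorem}\label{thm:euler}
Suppose that for all $i,j$ and $n=0,\dots,n_0$ we have $\|x^n\|\le\alpha$ and
\begin{gather*}
|M(f_i(\D y^n)-f_i(\D x^n))|\le(1+\eps)|f_i(\D y^n)-f_i(\D x^n)|,\\
|Mx_j^n|\le(1+\eps)|x_j^n|,\qquad \delta(x_i^n-x_j^n)\le\eps|x_i^n-x_j^n|.
\end{gather*}
Put $A:=L'+2(1+\eps)(L+\alpha L'')$ and $B:=2\alpha(1+\eps)(L+\alpha L'')$. Then
$$
\E^n:=\|y^n-Mx^n\|\le\eps hnB\exp(hnA),\qquad n=0,\dots,n_0.
$$
\end{theorem}

\begin{proof}
We have $\Delta(x^n)\le2\alpha\eps$. Lemma \ref{basic} with $\lambda=1+\eps$ and $\varrho=(1+\eps)\alpha$ gives $\E^{n+1}\le(1+hA)\E^n+\eps hB$. As $\E^0=0$, we get $\E^n\le\eps hB\sum_{m=0}^{n-1}(1+hA)^m\le\eps hnBe^{hnA}$.
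\end{proof}

\section{Dimensionality reduction in continuous time}

\subsection{Uniform estimate by the integrated distortion}

From now on $x(t)$ and $y(t)$ solve \eqref{high} and \eqref{low}, and $\alpha>0$ is a bound for all the distances $|x_i(t)-x_j(t)|$, $t\in[0,T]$. The hypothesis placed on $M$ in \cite{FHV} is
\begin{equation}\label{JL}
\delta(x_i(t)-x_j(t))\le\eps|x_i(t)-x_j(t)|\qquad\mbox{for all } i,j \mbox{ and } t\in[0,T].
\end{equation}
The second assertion below is \cite[Theorem 3.1]{FHV}, with the same constants.

\begin{theorem}\label{thm:cont}
Let $M\in\R^{k\times d}$ be arbitrary, let $\|y(t)\|\le\beta$ on $[0,T]$, and put $K:=L\|M\|+L''\beta$. Then for $t\in[0,T]$,
\begin{equation}\label{eq:int}
\E(t):=\|y(t)-Mx(t)\|\le Ke^{(L'+2K)t}\int_0^t\Delta(x(s))\d s.
\end{equation}
In particular, \eqref{JL} implies
\begin{equation}\label{eq:cont}
\E(t)\le\eps\alpha t\,(L\|M\|+L''\beta)\exp\bigl[(2L\|M\|+2\beta L''+L')t\bigr].
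\end{equation}
\end{theorem}

\begin{proof}
Since $y(t)-Mx(t)=\int_0^t\bigl(G(y)-MF(x)\bigr)\d s$, Lemma \ref{basic} gives
$$
\E(t)\le(L'+2K)\int_0^t\E(s)\d s+K\int_0^t\Delta(x(s))\d s.
$$
The last term is nondecreasing in $t$, so Gronwall's inequality yields \eqref{eq:int}. Under \eqref{JL} we have $\Delta(x(s))\le\eps\alpha$.
\end{proof}

\subsection{Averaging in place of a continuous Johnson-Lindenstrauss Lemma}

It remains to find a matrix for which the integral in \eqref{eq:int} is small. We use only the usual estimate for a single vector: for some $c>0$,
\begin{equation}\label{tail}
\PP\bigl(\delta(z)>s|z|\bigr)\le2e^{-cks^2}\qquad\mbox{for all } z\in\R^d,\ s>0.
\end{equation}
It holds for both of the standard distributions.
\begin{itemize}
\item For independent Gaussian entries of mean $0$ and variance $1/k$ we may take $c=1/2$. Indeed, if $|z|=1$, then $k|Mz|^2$ has the $\chi^2_k$ distribution. Chernoff's bound estimates $\PP(|Mz|\ge r)$ for $r\ge1$, and $\PP(|Mz|\le r)$ for $0<r\le1$, by $(re^{(1-r^2)/2})^k$, cf.\ \cite{DG}. Since $r\le e^{r-1}$, this is at most $e^{-k(r-1)^2/2}$.
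\item For independent Bernoulli entries $\pm1/\sqrt k$, \eqref{tail} holds with an absolute constant $c$ \cite[Proposition 2.6.1 and Theorem 3.1.1]{Vershynin}.
\end{itemize}

\begin{theorem}\label{thm:random}
Let $M$ be a random matrix satisfying \eqref{tail}, let $\eps>0$, $0<\eta<1$, and
\begin{equation}\label{k}
k\ge\frac{2}{c\eps^2}\log\frac{3N^2}{\eta}.
\end{equation}
Then $\int_0^T\Delta(x(t))\d t\le\eps\alpha T$ with probability at least $1-\eta$. On this event, with $K$ as in Theorem \ref{thm:cont},
$$
\max_{t\in[0,T]}\|y(t)-Mx(t)\|\le\eps\alpha TKe^{(L'+2K)T}.
$$
\end{theorem}

\begin{proof}
The function $\psi(r):=\exp(ckr^2/(2\alpha^2))$ is convex and increasing for $r\ge0$. If $|z|\le\alpha$, then \eqref{tail} gives $\PP(\psi(\delta(z))>u)\le2u^{-2}$ for $u>1$, whence $\EE\psi(\delta(z))\le3$. Bounding the maximum over $i,j$ by the sum, we get $\EE\psi(\Delta(x(t)))\le3N^2$ for each $t$. By Jensen's inequality and Fubini's theorem,
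$$
\EE\,\psi\Bigl(\frac1T\int_0^T\Delta(x(t))\d t\Bigr)\le\frac1T\int_0^T\EE\psi(\Delta(x(t)))\d t\le3N^2.
$$
By Markov's inequality, the time average exceeds $\eps\alpha$ with probability at most $3N^2/\psi(\eps\alpha)\le\eta$. Now apply \eqref{eq:int}.
\end{proof}

This completes the proof for particle systems. We have not established \eqref{JL} for the random matrix, and we do not need it. The next two remarks show that averaging also gives the factor $t$ in \eqref{eq:cont}, and applies to the other distributions admitted in \cite[Theorem 3.3]{FHV}.

\begin{remark}\rm
Let $0<\tau\le T$. The measure $\mathrm{d}s/\max(s,\tau)$ on $[0,T]$ has mass $1+\log(T/\tau)$, and it dominates the uniform probability measure on $[0,t]$ for every $t\in[\tau,T]$. Multiply $3N^2$ in \eqref{k} by this mass, and apply Markov's inequality to the integral of $\psi(\Delta(x(s)))$ against this measure. We obtain $\int_0^t\Delta(x(s))\d s\le\eps\alpha t$ for all $t\in[\tau,T]$ at once. Under \eqref{gamma}, the function $\Delta(x(\cdot))$ is Lipschitz with constant $(1+\|M\|)\gamma\alpha$, which takes care of $t<\tau$. Thus \eqref{eq:cont} holds on all of $[0,T]$ with $\eps+(1+\|M\|)\gamma\tau$ in place of $\eps$, and $\tau$ enters $k$ only through a double logarithm.
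\end{remark}

\begin{remark}\rm
Suppose only that, for any prescribed set of $nN^2$ vectors, all of them satisfy $\delta(z)\le\eps|z|$ with probability at least $1-\eta$. Let $\theta$ be the fraction of times at which $\Delta(x(t))>\eps\alpha$. Testing at $n$ independent uniformly distributed times gives $\EE(1-\theta)^n\ge1-\eta$. Hence $\theta\le1/n$ with probability at least $1-2\eta$, and then $\int_0^T\Delta(x(t))\d t\le\alpha T\bigl(\eps+(1+\|M\|)/n\bigr)$.
\end{remark}

\section{Kinetic equations in high dimension}

\subsection{Mean-field equations and stability}

For a configuration $z$ let $[z]:=\frac1N\sum_i\boldsymbol{\delta}_{z_i}$ be its empirical measure, where $\boldsymbol{\delta}_{z_i}$ is the Dirac mass at $z_i$. We write $M\#\mu$ for the push-forward of a measure $\mu$, and
$$
W_1(\mu,\tilde\mu):=\sup\Bigl\{\int\xi\d(\mu-\tilde\mu):\ {\rm Lip}(\xi)\le1\Bigr\}
$$
for the Monge-Kantorovich-Rubinstein distance. Directly from the definition,
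\begin{equation}\label{W}
W_1([z],[\tilde z])\le\|z-\tilde z\|,\qquad W_1(M\#\mu,M\#\tilde\mu)\le\|M\|\,W_1(\mu,\tilde\mu).
\end{equation}

We adopt the framework of \cite[Section 4.3]{FHV}. The systems \eqref{high} and \eqref{low} are assumed to have mean-field equations
\begin{align}
\partial_t\mu+\nabla\cdot(\mathcal H[\mu]\mu)&=0\quad\mbox{in }\R^d,\label{kinhigh}\\
\partial_t\nu+\nabla\cdot(\mathcal H_M[\nu]\nu)&=0\quad\mbox{in }\R^k,\label{kinlow}
\end{align}
so that the empirical measure of any solution of $\dot x=F(x)$, respectively $\dot y=G(y)$, is a weak solution of \eqref{kinhigh}, respectively \eqref{kinlow}. Both equations are assumed to be stable: any two compactly supported weak solutions $\pi,\tilde\pi$ of the same equation satisfy
\begin{equation}\label{stab}
W_1(\pi(t),\tilde\pi(t))\le C(t)\,W_1(\pi(0),\tilde\pi(0)),\qquad t\in[0,T],
\end{equation}
with a positive increasing function $C$ that does not depend on the dimension.

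\subsection{Dimensionality reduction by summing local errors}

The next result contains \cite[Theorem 4.1]{FHV}. That theorem also prescribes $N$ and $k$ in terms of $\eps$, but the estimate holds for all $N$ and $k$. We put $R:=\max_{[0,T]}\|x(t)\|$ and $\varrho:=\max_{[0,T]}\|Mx(t)\|\le\|M\|R$.

\begin{theorem}\label{thm:kin}
Let $\mu_0$ be a compactly supported probability measure with $W_1(\mu_0,[x^0])\le\eps$. Let $\mu$ and $\nu$ be the compactly supported weak solutions of \eqref{kinhigh} and \eqref{kinlow} with $\mu(0)=\mu_0$ and $\nu(0)=M\#\mu_0$. Then for $t\in[0,T]$,
\begin{equation}\label{eq:kinint}
W_1(M\#\mu(t),\nu(t))\le C(t)\Bigl(2\|M\|\eps+(L\|M\|+L''\varrho)\int_0^t\Delta(x(s))\d s\Bigr).
\end{equation}
In particular, \eqref{JL} implies
\begin{equation}\label{eq:kin}
W_1(M\#\mu(t),\nu(t))\le\mathcal C(t)\|M\|\eps,\qquad \mathcal C(t):=C(t)\bigl(2+\alpha t(L+L''R)\bigr).
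\end{equation}
\end{theorem}

\begin{proof}
By \eqref{W} and \eqref{stab}, both $W_1(M\#\mu(t),[Mx(t)])$ and $W_1([y(t)],\nu(t))$ are at most $C(t)\|M\|\eps$. It remains to compare $[y(t)]$ with $[Mx(t)]$.

Let $S$ be the flow of $G$, let $h=t/n$ and $s_m=mh$, and put $\pi_m:=[S_{t-s_m}Mx(s_m)]$. Then $\pi_0=[y(t)]$ and $\pi_n=[Mx(t)]$. The measures $\pi_m$ and $\pi_{m+1}$ are the values at time $t-s_{m+1}$ of the solutions of \eqref{kinlow} starting from $[S_hMx(s_m)]$ and $[Mx(s_m+h)]$. Hence, by \eqref{stab} and \eqref{W},
\begin{align*}
W_1(\pi_m,\pi_{m+1})&\le C(t)\|S_hMx(s_m)-Mx(s_m+h)\|\\
&=C(t)\,h\,\|G(Mx(s_m))-MF(x(s_m))\|+o(h).
\end{align*}
The remainder is uniform in $m$, because $G(S_rMx(s))-MF(x(s+r))$ is uniformly continuous in $(r,s)\in[0,T]^2$. By Lemma \ref{basic} with $y=Mx(s_m)$, the last norm is at most $(L\|M\|+L''\varrho)\Delta(x(s_m))$. Summing over $m=0,\dots,n-1$ and letting $n\to\infty$ gives \eqref{eq:kinint}. Under \eqref{JL} the integral is at most $\eps\alpha t$.
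\end{proof}

For a random matrix, Theorem \ref{thm:random} bounds the integral in \eqref{eq:kinint}. Thus $k=\O(\eps^{-2}\log(N/\eta))$ rows give an error of at most $\mathcal C(T)\|M\|\eps$ on $[0,T]$, with probability at least $1-\eta$.

\begin{remark}\rm
The statement in \cite{FHV} asserts that $\mathcal C(t)$ grows at most polynomially with $d$. The constant derived there from \eqref{eq:cont} contains $\exp(2L\|M\|t)$, where $\|M\|$ is of order $\sqrt{d/k}$, so that this assertion needs a further argument when $L>0$. The constant in \eqref{eq:kin} contains neither $d$ nor $M$. It depends on the size of the data only through
$$
\alpha\le2R,\qquad R\le\bigl(\|x^0\|+T\max_i|f_i(0)|\bigr)e^{(2L+L')T},
$$
where $\alpha$ is taken minimal. One may also use the bound $\beta$ on $\|y\|$ instead of $R$, as in \cite{FHV}. Indeed, \eqref{eq:half} with $\|b-a\|_\infty\le\alpha+2\beta$ and Gronwall's inequality give $\varrho\le\beta+T(L\|M\|+L''\beta)(\alpha+2\beta)e^{L'T}$, which is again linear in $\|M\|$.
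\end{remark}

\subsection{Application to models of alignment, self-drive, attraction, and repulsion}\label{sec:models}

Theorem \ref{thm:kin} requires an approximation of $\mu_0$ by $N$ atoms. In general $N$ is exponential in $d$, and then $k\sim\eps^{-2}\log N$ is no reduction. For this reason \cite[Sections 4.4 and 4.5]{FHV} studies measures concentrated near low-dimensional sets. For the examples treated there we can skip this step, by averaging over pairs of agents as well as over time.

These examples are of the form $\partial_t\mu+v\cdot\nabla_x\mu+\nabla_v\cdot(H[\mu]\mu)=0$ on $\R^d\times\R^d$, with
$$
H[\mu](x,v)=P(v)+\int\bigl[g(|x'-x|)(v'-v)+u(|x'-x|)(x'-x)\bigr]\d\mu(x',v').
$$
Here $P(v)=(a_0-b_0|v|^2)v$ with $a_0,b_0\ge0$, and $g,u$ are $\Lambda$-Lipschitz with $|g|,|u|\le\Lambda$. This includes the Cucker-Smale model \cite{CS} and the self-propulsion model \cite{DOrsogna}. As in \cite{CCR}, a solution has supports in a fixed compact set for $t\in[0,T]$ and is transported by the characteristic system $\dot X=V$, $\dot V=H[\mu(t)](X,V)$. The matrix $M$ acts on both $x$ and $v$.

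\begin{theorem}\label{thm:models}
Let $\mu$ be a solution supported in $\{|x|,|v|\le R\}$ for $t\in[0,T]$. Let $M$ be a Gaussian or Bernoulli matrix, and let $\nu$ solve the same equation on $\R^k\times\R^k$ with $\nu(0)=M\#\mu(0)$. Put $A:=1+a_0+2\Lambda(1+4R)$. Then, with probability at least $1-\eta$,
$$
\max_{t\in[0,T]}W_1(M\#\mu(t),\nu(t))\le\frac{Te^{AT}\bigl(b_0R^3+8\Lambda R(R+1)\bigr)}{\eta}\sqrt{\frac2k}.
$$
\end{theorem}

\begin{proof}
For $\omega$ in the support of $\mu_0:=\mu(0)$, let $(X,V)$ be the characteristic of $\mu$ starting at $\omega$, and $(Y,W)$ that of $\nu$ starting at $M\omega$. Primes refer to a second point $\omega'$. Put
$$
\ell:=|Y-MX|+|W-MV|,\qquad \bar\ell(t):=\int\ell\d\mu_0\ge W_1(M\#\mu(t),\nu(t)).
$$
For $\varphi\in\{g,u\}$, $\xi,\zeta\in\R^d$, and $p,q\in\R^k$, adding and subtracting $\varphi(|p|)M\zeta$ and using $|M\zeta|\le|\zeta|+\delta(\zeta)$ gives
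$$
\bigl|\varphi(|p|)q-\varphi(|\xi|)M\zeta\bigr|\le\Lambda|q-M\zeta|+\Lambda|\zeta|\bigl(|p-M\xi|+\delta(\xi)\bigr)+2\Lambda\delta(\zeta).
$$
We apply this with $(\xi,p)=(X'-X,Y'-Y)$, taking $(\zeta,q)=(V'-V,W'-W)$ for $g$ and $(\zeta,q)=(\xi,p)$ for $u$. In both cases $|\zeta|\le2R$. Next, $w\mapsto|w|^2w$ is the gradient of a convex function, so
$$
\langle P(W)-P(MV),W-MV\rangle\le a_0|W-MV|^2,
$$
while $P(MV)-MP(V)=b_0(|V|^2-|MV|^2)MV$. Altogether, the Lipschitz function $t\mapsto\ell$ satisfies almost everywhere
\begin{gather*}
\dot\ell\le(1+a_0)\ell+\Lambda(1+4R)(\ell+\bar\ell)+\int r\d\mu_0(\omega'),\\
r:=b_0\bigl||MV|^2-|V|^2\bigr|\,|MV|+(4R+2)\Lambda\,\delta(X'-X)+2\Lambda\,\delta(V'-V).
\end{gather*}
Integrating in $t$ and $\omega$ and applying Gronwall's inequality, we find
$$
\max_{t\in[0,T]}\bar\ell(t)\le e^{AT}\int_0^T\!\!\iint r\d\mu_0\d\mu_0\d t.
$$
For fixed $z$, expanding the squares shows that $|Mz|^2$ has mean $|z|^2$ and variance at most $2|z|^4/k$. By $|z|\delta(z)\le\bigl||Mz|^2-|z|^2\bigr|$ and the Cauchy-Schwarz inequality,
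$$
\EE\delta(z)\le\sqrt{2/k}\,|z|,\qquad \EE\Bigl(\bigl||Mz|^2-|z|^2\bigr|\,|Mz|\Bigr)\le\sqrt{2/k}\,|z|^3.
$$
Since $X,V,X',V'$ do not depend on $M$, it follows that $\EE r\le\sqrt{2/k}\,\bigl(b_0R^3+8\Lambda R(R+1)\bigr)$. Fubini's theorem and Markov's inequality finish the proof.
\end{proof}

For fixed $R$, $T$, $\eta$, and model parameters, $k=\O(\eps^{-2})$ rows therefore give accuracy $\eps$, whatever the dimension and the initial measure.

\end{document}
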